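\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\pre}{\sqsubseteq}
\numberwithin{equation}{section}

\title{Linearity and the growth alternative for\\ Hecke--Kiselman monoids of mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite graph obtained from a disjoint union of simply laced Dynkin diagrams by adding arbitrary arrows between different diagrams. It is proved that its Hecke--Kiselman monoid has a faithful representation by integer matrices. The monoid algebra is shown to satisfy a polynomial identity if and only if its Gelfand--Kirillov dimension is finite, if and only if the monoid satisfies a semigroup identity, if and only if the monoid has no noncommutative free submonoid. This alternative was known for oriented graphs, that is, when all the diagrams are single vertices.
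\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite simple mixed graph with vertex set $S$. Thus two vertices are joined by at most one connection, which is an arrow or an (unoriented) edge. The Hecke--Kiselman monoid $\HK_\Theta$ of Ganyushkin and Mazorchuk~\cite{maz} is generated by $S$, subject to the following relations:
\begin{itemize}
\item[(i)] $tt=t$ for $t\in S$,
\item[(ii)] $st=ts$ if $s,t$ are not joined,
\item[(iii)] $sts=tst$ if $s,t$ are joined by an edge,
\item[(iv)] $txt=xtx=tx$ if there is an arrow $t\to x$.
\end{itemize}

\noindent Graphs without arrows give $0$-Hecke monoids of Coxeter groups. Graphs without edges, called oriented, have been studied in detail. M\c{e}cel and Okni\'nski~\cite{growth} proved that in this case either $\HK_\Theta$ has a noncommutative free submonoid, or the algebra $k[\HK_\Theta]$ over a field $k$ satisfies a polynomial identity and has polynomial growth. In~\cite{grob} they found a Gr\"obner basis of this algebra; see also~\cite{ad2,lebed}. It led to results on the structure of the algebra~\cite{ow}, on its Gelfand--Kirillov dimension~\cite{wgk} and on semigroup identities~\cite{wid}.\\

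\noindent Much less has been published on graphs with both edges and arrows. By a \emph{component} of $\Theta$ we mean a connected component of the graph obtained by removing all arrows. We say that $\Theta$ is \emph{of Dynkin type} if every component is a Dynkin diagram of type $A$, $D$ or $E$, and no arrow joins two vertices of one component. The arrows are otherwise arbitrary, and may form cycles. This class contains all oriented graphs. It also contains all graphs that satisfy the necessary conditions for finiteness of $\HK_\Theta$ found by Aragona and D'Andrea~\cite{ad1}, who showed that the monoid of such a graph can still be infinite.\\

\noindent The problem of representing $\HK_\Theta$ faithfully by matrices goes back to~\cite{maz}. Explicit representations are known for Kiselman's monoid~\cite{kun} and for oriented graphs of type $A$~\cite{fors}. These monoids are finite. For an infinite monoid, the existence of a faithful representation is itself in question. Our main results are as follows.

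\begin{theorem}\label{main}
Let $\Theta$ be a graph of Dynkin type. Then $\HK_\Theta$ embeds in the multiplicative monoid $M_n(\mathbb Z)$ for some $n$.
\end{theorem}

\begin{theorem}\label{alt}
Let $\Theta$ be a graph of Dynkin type and let $k$ be a field. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $k[\HK_\Theta]$ satisfies a polynomial identity,
\item[(2)] $\HK_\Theta$ has no noncommutative free submonoid,
\item[(3)] $\GK(k[\HK_\Theta])$ is finite,
\item[(4)] $\HK_\Theta$ satisfies a nontrivial semigroup identity.
\end{itemize}
\end{theorem}

\noindent Both theorems also hold, with a much shorter proof, for every graph without arrows. We do not settle the remaining graphs: those with an arrow inside a component, and those with both arrows and a component that is not a Dynkin diagram.\\

\noindent The proofs rest on a description of the multiplication in $\HK_\Theta$. Let $W$ be the Coxeter group in which the edges of $\Theta$ have label $3$ and the arrows have label $\infty$. All shortest words for an element $x\in\HK_\Theta$ define the same element $\ov x\in W$, and the map $x\mapsto\ov x$ is injective. This map is far from multiplicative. Unboundedly many letters may disappear from a product, and a deletion in one factor may make new deletions possible in the other. We show that the two factors nevertheless need only a bounded amount of information about each other.

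\begin{theorem}\label{prod}
Let $\Theta$ be a graph of Dynkin type. There exist finite partitions $\HK_\Theta=\bigcup_i P_i=\bigcup_j Q_j$ and maps $\varphi_j,\psi_i\colon\HK_\Theta\to W$ such that
$$\ov{xy}=\varphi_j(x)\,\psi_i(y)\qquad\text{for all } x\in P_i,\ y\in Q_j.$$
\end{theorem}

\noindent Section~2 recalls the facts on Coxeter groups that we use. Sections~3 and~4 are preparatory: they describe reduced words, extending the normal forms of~\cite{kun,grob,ad2}, and show that there are finitely many cone types. Section~5 collects lemmas on factors that involve no arrows. Theorem~\ref{prod} is proved in Section~6. In Section~7 we derive the main results, and we give an example of a monoid $\HK_\Theta$ that has no faithful action by closure operators.

\section{Notation and background on Coxeter groups}

Vertices of $\Theta$ are also called letters. If $t\to x$, then $x$ is an \emph{out-neighbour} of $t$ and $t$ is an \emph{in-neighbour} of $x$. Two letters \emph{commute} if they are different and not joined. A \emph{braid move} is an application of (ii) or (iii), and $w\sim w'$ means that the words $w,w'$ are related by braid moves.\\

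\noindent The group $W$ is defined by (ii), (iii) and $t^2=1$. Let $W_0$ be its quotient obtained by adding $tx=xt$ for all arrows $t\to x$. Then $W_0$ is the direct product of the Coxeter groups of the components, so it is finite if $\Theta$ is of Dynkin type. A set $I\subseteq S$ is \emph{arrow-free} if no arrow joins two of its elements. In this case the parabolic subgroup $W_I$ is the same in $W$ and in $W_0$. A word, or an element of $W$, is arrow-free if its set of letters is. We refer to~\cite{bb,davis} for the following standard facts.\\

\noindent A word is a \emph{geodesic} if it is a shortest word for its element of $W$. By the theorem of Tits, geodesics for one element are related by braid moves, and every other word is related by braid moves to a word with a factor $tt$. We often identify an element with its geodesics.\\

\noindent Both groups act faithfully on the free abelian group with basis $\alpha_s$, $s\in S$, by $s\beta=\beta-\langle\beta,\alpha_s\rangle\alpha_s$. Here $\langle\alpha_s,\alpha_t\rangle$ is $2$ for $s=t$, $0$ for commuting letters and $-1$ for an edge. For an arrow it is $-2$ in the case of $W$ and $0$ in the case of $W_0$. The $j$-th letter of a word $a_1\cdots a_m$ has the root $a_1\cdots a_{j-1}\alpha_{a_j}$, called its \emph{$W$-root} or \emph{$W_0$-root} according to the group used. In both sequences of roots, a braid move reverses two or three consecutive, pairwise linearly independent terms. The $W$-roots of a geodesic are the \emph{inversions} of its element. They are distinct positive roots, and any two have product greater than $-2$. Thus the letters of two geodesics for one element correspond to each other, and erasing corresponding letters gives equal elements of $W$.\\

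\noindent If $\ell(pq)=\ell(p)+\ell(q)$, where $\ell$ is the length in the group considered, we call the product $pq$ \emph{additive}, $p$ a \emph{prefix} of $pq$, written $p\pre pq$, and $q$ a \emph{suffix}. Prefixes and suffixes of length one are the left and right \emph{descents}. The prefixes of an element $u$ form a lattice $[1,u]$ that is convex in the Cayley graph. Its intersection with a coset $gW_J$ is empty or an interval. Every element $f$ has a longest prefix $f_1$ in $W_J$. Write $f=f_1f_2$. Then $gf_2$ is additive for all $g\in W_J$. If $c\in S$ and $f_2c$ is additive, then either $f_2c$ has no left descent in $J$, or $f_2c=c'f_2$ with $c'\in J$.\\

\noindent We write $\le$ for the Bruhat order and $*$ for the Demazure product in $W_0$. So $g*a$ is the longer of $g$ and $ga$ for $a\in S$. The product $*$ is associative and is monotone for $\le$ in both arguments. It preserves the prefix order when applied on the left, and the suffix order when applied on the right. In computing $g*a_1*\cdots*a_m$ from left to right, the letters that increase the product will be called \emph{kept}.

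\section{Reduced words}

In this section $\Theta$ is an arbitrary mixed graph. Let $N(t)$ consist of the out-neighbours of $t$ and the letters commuting with $t$. A \emph{right chain} from $t_0$ to $t_n$, $n\ge0$, is a word
\begin{equation}\label{chain}
h=v_0\,(t_1t_0)\,v_1\,(t_2t_1)\cdots(t_nt_{n-1})\,v_n ,
\end{equation}
where $t_{k-1},t_k$ are joined by an edge and $v_k$ is a possibly empty word in $N(t_k)$. In the pair $(t_kt_{k-1})$ the first letter is called \emph{up} and the second \emph{down}. The letters of $v_k$ are \emph{flat}, and those that are out-neighbours of $t_k$ are \emph{jumps}. A chain without jumps is \emph{plain}. The word $t_0ht_n$ is a \emph{right pattern}, and a \emph{right deletion} replaces such a factor by $t_0h$.\\

\noindent Reversing all words and all arrows gives the dual notions. So \emph{left chains} use in-neighbours in place of out-neighbours, and a \emph{left deletion} removes the first letter of a left pattern. Every statement below has a dual, which we use freely. A word is \emph{right reduced} if it is not related by braid moves to a word containing a right pattern. It is \emph{reduced} if it is right and left reduced. Since $tt$ is a pattern, right reduced words are geodesics.

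\begin{obs}\label{basic}
\begin{itemize}
\item[(a)] Right deletions follow from braid moves and the relations $tt=t$ and $txt=tx$, $t\to x$.
\item[(b)] If one letter of $h$ is erased from a right pattern $t_0ht_n$, the resulting word contains a right pattern.
\item[(c)] Let $u\sim h$, with $h$ as in~\eqref{chain}. For an initial segment $p$ of $u$ put $\beta_p=p^{-1}\alpha_{t_0}$, computed in $W_0$. If $a$ is the letter following $p$, then $\langle\beta_p,\alpha_a\rangle$ is $0$, $-1$ or $1$ according as $a$ corresponds to a flat, up or down letter. The root $\beta_p$ is positive, and its coefficient at every out-neighbour of $a$ is zero.
\item[(d)] If $h$ is plain, then $t_0h\sim ht_n$. Conversely, if $tu$ and $ut'$ are geodesics for one element, then $u$ is related by braid moves to a plain chain from $t$ to $t'$.
\end{itemize}
\end{obs}

\begin{proof}
Part (a) follows from $ta=tat$ for $a\in N(t)$ and $tst=tsts$ for an edge. In (b), erasing a flat letter leaves a pattern. If the up letter of a pair is erased, its down letter ends a pattern starting at $t_0$. If the down letter is erased, the up letter starts a pattern ending at $t_n$. Part (c) is clear for $u=h$. The numbers $\langle\beta_p,\alpha_a\rangle$ are the products of $\alpha_{t_0}$ with the $W_0$-roots of the letters, so braid moves permute them. None equals $2$, so $\beta_p$ stays positive. A braid move involving $a$ involves no out-neighbour of $a$, which gives the last claim. The converse in (d) is a lemma of Deodhar~\cite{deo}. Indeed, if $s$ is the first letter of $u$, then $s,t$ are left descents of $tu$. So either they commute, or they span an edge and $st\pre u$, and induction applies.
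\end{proof}

\noindent We call $\beta_p$ the \emph{running root}. At the end of the chain it equals $\alpha_{t_n}$, so the first and last letters of a pattern have opposite $W_0$-roots. In particular, every shortest word for an element of $W_0$ is reduced.

\begin{lemma}\label{minimal}
Let $a,b\in S$. If $au$ and $ub$ are right reduced and $aub$ is not, then $u$ is related by braid moves to a right chain from $a$ to $b$.
\end{lemma}

\begin{proof}
If $aub$ is not a geodesic, then $au=ub$ in $W$ and Observation~\ref{basic}(d) applies. Otherwise let $aub\sim g_0\,tht'\,g_1$, where $tht'$ is a right pattern. Erasing from the latter word the letter corresponding to $a$, or to $b$, gives a word related by braid moves to $ub$, or to $au$. By Observation~\ref{basic}(b), these two letters are $t$ and $t'$. Braid moves cannot change the order of letters with opposite $W_0$-roots, so $a$ corresponds to $t$ and $b$ to $t'$. Hence $ag_0=g_0t$ and $t'g_1=g_1b$ in $W$, and $u\sim g_0hg_1$. It remains to apply Observation~\ref{basic}(d) to $g_0$ and $g_1$.
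\end{proof}

\noindent The next lemma is our main tool.

\begin{lemma}\label{ins}
Let $a\in S$. If the words $pa$, $aq$ and $pq$ are right reduced, then so is $paq$.
\end{lemma}

\begin{proof}
Otherwise a minimal factor that is not right reduced has the form $bu_1au_2b'$, with the displayed $a$ and with $b,b'\in S$. By Lemma~\ref{minimal}, $u_1au_2\sim h$ for a right chain $h$ from $b$ to $b'$. The geodesic $u_1u_2$ is related by braid moves to $h$ with one letter erased. By Observation~\ref{basic}(b), the factor $bu_1u_2b'$ of $pq$ is not right reduced, a contradiction.
\end{proof}

\noindent Define $R(w)$ by reading $w$ from the left: $R(1)=1$, and $R(wa)$ is $R(w)a$ if this word is right reduced and $R(w)$ otherwise. In the second case we say that $w$ \emph{absorbs} $a$. By Lemma~\ref{minimal}, $R(w)$ is obtained from $w$ by braid moves and right deletions. Let $\equiv_R$ be the congruence generated by the relations in Observation~\ref{basic}(a). Dually we define $L(w)$, absorption on the left, and $\equiv_L$.

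\begin{lemma}\label{pass}
We have $w\equiv_Rw'$ if and only if $R(w)\sim R(w')$.
\end{lemma}

\begin{proof}
It is enough to check that reading the two sides of a relation after a right reduced word $g$ gives the same result up to braid moves. This is clear for $tt=t$. For $txt=tx$, note that by Lemma~\ref{minimal} a word absorbing $t$ still absorbs it after $x$ is read. Consider a braid relation between $s$ and $t$. If $g$ absorbs both letters, there is nothing to prove. If it absorbs neither, then Lemma~\ref{ins} shows that $gst$ and $gts$ are right reduced, and then that $gsts$ is, in the case of an edge. If $g$ absorbs $t$ but not $s$, then both sides give $R(gst)$, because the full word is related by braid moves to one starting with $gt$.
\end{proof}

\noindent The \emph{left cone} of a word $q$ is the set
$$\Lambda(q)=\{g : gL(q)\text{ is left reduced}\}.$$
We write $q\preceq q'$ if $\Lambda(q')\subseteq\Lambda(q)$. Then every letter absorbed on the left by $q$ is absorbed by $q'$. Right cones and the relation $p\preceq_Rp'$ are defined dually.

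\begin{lemma}\label{mono}
If $q\preceq q'$, then $gq\preceq gq'$ for every word $g$.
\end{lemma}

\begin{proof}
We may assume that $q,q'$ are left reduced and $g=a\in S$. The claim is clear if both words or neither absorb $a$. So let $aq$ be left reduced and $aq'\equiv_Lq'$. Let $fq'$ be left reduced. Then $fq$ is left reduced. So is $fa$, since otherwise $fa\equiv_Lf'a$ with $f'$ shorter than $f$, and $fq'\equiv_Lf'q'$. By Lemma~\ref{ins}, $faq$ is left reduced.
\end{proof}

\begin{prop}\label{nf}
Every $x\in\HK_\Theta$ is represented by a reduced word, which is unique up to braid moves. Hence it defines an element $\ov x\in W$, and the map $x\mapsto\ov x$ is injective.
\end{prop}

\begin{proof}
Deletions are valid in $\HK_\Theta$, and each defining relation consists of braid moves and deletions. So it suffices to show, by induction on the length of $w$, that all reduced words obtained from $w$ by these operations define one element $\ov w\in W$. By Lemma~\ref{pass} and induction, all sequences whose first deletion is a right one end at $\ov{R(w)}$, and those whose first deletion is a left one end at $\ov{L(w)}$. If both kinds exist, we need to find one right and one left deletion that lead to the same result. If $w$ is not a geodesic, the deletion $tt\to t$ is of both kinds.

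Let $w$ be a geodesic. By Observation~\ref{basic}(d), we may assume that $w=w_1\,tht'\,g$, where $tht'$ is a right pattern and $h$ ends with a jump $x$. Let $s$ be the rightmost letter of $w$ omitted in $L(w)$. If $s$ is the displayed $t'$, we are done. If $s$ lies in $g$, the deletions of $s$ and of $t'$ do not interfere. So let $s$ precede $t'$. We show that each of these two letters can be deleted after the other. By Lemma~\ref{minimal} and Observation~\ref{basic}(c), for an arrow $a\to b$ we have:
\begin{equation}\label{block}
\text{if $bf$ is left reduced, so is $abf$; if $fb$ is left reduced, so is $fba$.}
\end{equation}

First delete $t'$. If $s$ is the letter $x$, then $xg$ is not left reduced, by Lemma~\ref{ins}. Otherwise $xt'g$ is left reduced. Then so is $xg$, since $xt'x\equiv_Lt'x$. By Lemma~\ref{ins} and~\eqref{block} we get $xt'g\preceq xg$. Hence $s$ is still absorbed, by Lemma~\ref{mono}.

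Now delete $s$. As in Observation~\ref{basic}(b), the letter $t'$ still ends a right pattern, unless $s$ is the displayed $t$ or an up letter of $h$. We exclude these cases. In them, the part of $w$ starting at $s$ is $sef$ or $sdef$. Here $d$ is a down letter, $e$ is a plain chain from $s$ to some $a$, and $f$ starts with an out-neighbour of $a$. The word $ea\sim se$ is left reduced, because $e$ is and no letter of $e$ has $W_0$-root opposite to that of $s$. The words $ef$ and $af$ are left reduced by the choice of $s$ and by~\eqref{block}. So $sef\sim eaf$ is left reduced by Lemma~\ref{ins}. In the second case, the same lemma then shows that $sdef$ is left reduced. This contradicts the choice of $s$.
\end{proof}

\section{Finiteness of the set of cones}

From now on $\Theta$ is of Dynkin type. The following is an analogue of the theorem of Brink and Howlett~\cite{bri} on cone types of Coxeter groups.

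\begin{prop}\label{cones}
There are only finitely many right cones and left cones. In particular, the reduced words form a regular language.
\end{prop}

\noindent Fix a right chain $u$ as in~\eqref{chain} that is a geodesic, and let $C$ be the component of $t_0$. Every edge of the Cayley graph inside $[1,u]$ lies on a geodesic for $u$. So Observation~\ref{basic}(c) applies to it, and $\beta_p$ is defined for all $p\in[1,u]$.

A \emph{split} of $u$ is an additive factorization $u=PQ$ given by geodesics
$$P=h\,s_1P_1\cdots s_mP_m,\qquad Q=Q_0s_0\cdots Q_{m-1}s_{m-1}\,h',\qquad m\ge0,$$
with the following properties. The word $h$ is a right chain from $t_0$ to $s_0$, and $h'$ is a right chain from $s_m$ to $t_n$. The letters $s_{k},s_{k+1}$ are joined by an edge, and $P_k,Q_k$ are words in $N(s_k)$. Finally, for $k<l$ every letter of $Q_ks_k$ commutes with every letter of $s_lP_l$, except for the pairs of displayed letters $s_k,s_{k+1}$. Then $PQ$ is turned by commutations into the chain
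$$hQ_0(s_1s_0)P_1Q_1\cdots(s_ms_{m-1})P_mh',$$
and $\beta_P=\alpha_{s_0}+\dots+\alpha_{s_m}$. We call $P$ a \emph{split point} with path $s_0,\dots,s_m$, and a \emph{chain point} if $m=0$. These definitions are symmetric under reversal of words.

Let $g$ be the part of~\eqref{chain} between a point of $v_k$ and a later pair $(t_lt_{l-1})$. Computed from that point, the $W$-root of the down letter of the pair is
\begin{equation}\label{down}
g\alpha_{t_l}+g\alpha_{t_{l-1}},\qquad\text{where}\quad g\alpha_{t_{l-1}}=\alpha_{t_k}+2\sum(\text{$W$-roots of the jumps in }g).
\end{equation}
This follows by induction on $g$. All roots that appear here are positive.

\begin{lemma}\label{closure}
Let $P$ be a split point with path $s_0,\dots,s_m$.
\begin{itemize}
\item[(a)] Let the letter $a$ be neither equal nor joined by an edge to any $s_k$. If $Pa\in[1,u]$, then $Pa$ is a split point with the same path.
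\item[(b)] Let $m=0$ and let $s$ be joined to $t=s_0$ by an edge. If $Ps,Pst\in[1,u]$, then $Pst$ is a chain point.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By symmetry let $a$ be a left descent of $Q$. Let the first occurrence of $a$ in $Q$ lie in $Q_l$, where $Q_m$ stands for $h'$. Apply to $\alpha_a$, one by one and in $W$, the letters preceding $Q_l$. They form a geodesic without $a$, so no coefficient ever decreases. Call such a letter \emph{active} if it is equal or joined to a letter in the support of the current root. An active letter belongs to the support afterwards. None of $s_0,\dots,s_{l-1}$ is active. Indeed, the first active one would be joined to the support by an arrow, and $Q$ would have two inversions with product at most $-2$. So we can move all active letters, by commutations, to the beginning of $Q_l$. This gives a split in which $a$ commutes with all letters before $Q_l$. The inversion $\alpha_a$ of $Q$ belongs to a flat letter. We erase this letter and append $a$ to $P_l$, or to $h$ if $l=0$. Note that $a\in N(s_l)$ by Observation~\ref{basic}(c).

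(b) If one of the steps from $P$ to $Ps$ and from $Ps$ to $Pst$ increases the length and the other decreases it, then $PW_{\{s,t\}}\subseteq[1,u]$. This is impossible, as $\langle\beta_P,\alpha_t\rangle=2$. So by symmetry $st\pre Q$. The inversion $\alpha_s+\alpha_t$ belongs to a down letter of the chain $Q$, say $Q=g(s't')g'$. By~\eqref{down}, $g\alpha_{s'}=\alpha_s$ and $g\alpha_{t'}=\alpha_t$. Hence $Q=stgg'$, and by Observation~\ref{basic}(d) the element $g$ is a plain chain from $s$ to $s'$.
\end{proof}

\begin{lemma}\label{near}
For every $p\in[1,u]$, the coset $pW_C$ contains a split point.
\end{lemma}

\begin{proof}
Let $\lambda_k$ be the coset of $W_{S\sm\{t_k\}}$ that contains the part $v_k$ of the path $u$, and let $\lambda_k\cap[1,u]=[m_k,M_k]$. Let $U_l,D_l$ be the inversions of $u$ that belong to the up and down letters of $(t_lt_{l-1})$. By~\eqref{down}, $D_l$ does not separate two elements of $\lambda_k$ if $l>k$. This and symmetry give:
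\begin{equation}\label{walls}
\text{$D_l$ is not an inversion of $M_k$ for $l>k$,\qquad $U_l$ is an inversion of $m_k$ for $l\le k$.}
\end{equation}
Call $k$ \emph{marked} if $v_k$ contains a jump.

Let $t\to x$, and let $\lambda$ be a coset of $W_{S\sm\{t\}}$. Braid moves do not affect whether a path in the Cayley graph has an $x$-edge inside $\lambda$. So if a geodesic has such an edge, then every path with the same ends has one. Call an $x$-edge at $g$ inside $[1,u]$ a jump if $\beta_g$ has a positive coefficient at an in-neighbour $t$ of $x$. This coefficient is constant on $gW_{S\sm\{t\}}\cap[1,u]$. It follows that $t=t_k$ and $gW_{S\sm\{t\}}=\lambda_k$ for a marked $k$, and we say that the jump belongs to $\lambda_k$. It also follows that every marked $k$ satisfies $m_k\pre p$ or $p\pre M_k$.\\

\noindent Case 1. There are no marked $i\le j$ with $m_j\pre p\pre M_i$. Then the marked $k$ with $m_k\pre p$ precede the others. Let $f$ be the chain point at the end of $v_k$ for the last such $k$, or $f=1$ if there is none. For each marked $k$, one of the paths from $f$ to $p$ through $u$ or through $1$ has no jump belonging to $\lambda_k$. So a geodesic from $f$ to $p$ has no jumps. Along it, $W$ and $W_0$ act on the running root in the same way. Hence $z=f^{-1}p$ maps the root $\beta_p$ of $W_C$ to the simple root $\beta_f$. Write $z=z'z''$, where $z''$ is the longest suffix in $W_C$. Since $z'$ maps positive roots of $W_C$ to positive roots, $z''\beta_p$ is simple. So $z'$ is a plain chain. By convexity and Lemma~\ref{closure}, $fz'\in pW_C$ is a chain point.\\

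\noindent Case 2. There are such $i\le j$. Take $i$ minimal and $j$ maximal. We first find a split point with path $t_i,\dots,t_j$. This is clear if $i=j$. Otherwise let $f$ be the end of $v_i$, and let $e$ be the part of $u$ between $v_i$ and $v_j$. The join of $f$ and $m_j$ lies between $f$ and $fe$, and it belongs to $\lambda_i\cap\lambda_j$. So $e\sim e_1e_2$, where $e_1$ has no letter $t_i$ and $e_2$ has no letter $t_j$.

Say that a letter of $e$ is \emph{reachable} if it ends a subword that starts with a down letter and has no two consecutive commuting letters. Suppose that an up letter is reachable. Then such a subword leads from $t_i$ to $t_j$. We may shorten it so that its letters are distinct. It is then the only geodesic of an element below $e$ in the Bruhat order. So it is a subword of $e_1e_2$, which is impossible. Therefore, moving the reachable letters to the right gives a split. Its point lies in $\lambda_i,\dots,\lambda_j$, and among the $U_l$ and $D_l$ it has exactly the inversions $U_l$, $l\le j$, and $D_l$, $l\le i$.

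The steps in Lemma~\ref{closure}(a) preserve these properties. Among the split points obtained by such steps, let $P$ be closest to $p$, and let $z$ be a geodesic from $P$ to $p$. By~\eqref{walls}, $z$ can cross a wall $U_l$ only forwards and a wall $D_l$ only backwards. So the running root never decreases along $z$. For a marked $k<i$, neither $P$ nor $p$ is a prefix of $M_k$, so the path from $P$ to $p$ through $u$ avoids $\lambda_k$. A symmetric statement holds for $k>j$. Hence every jump of $z$ belongs to one of $\lambda_i,\dots,\lambda_j$.

We claim that each letter of $z$ lies in the support of the running root that follows it. Let $a$ be the first exception. It is neither in the support nor joined to it by an edge. The earlier letters of $z$ lie in the support. If $a$ were joined to one of them, say $b$, it would be a jump belonging to some $\lambda_k$ with $t_k=b$. But $P\in\lambda_k$, and a geodesic inside $\lambda_k$ cannot use $t_k$. So $a$ commutes with all earlier letters. Then $Pa$ is closer to $p$, contrary to Lemma~\ref{closure}(a) and the choice of $P$. The claim follows, and it gives $z\in W_C$.
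\end{proof}

\begin{proof}[Proof of Proposition~\ref{cones}]
Let $tpqt'$ be a word, with $t,t'\in S$, that is not right reduced while its proper factors are. By Lemmas~\ref{minimal} and~\ref{near}, the element $pq$ has a split $PQ$ with $z=p^{-1}P\in W_C$ for a component $C$. Give the pair $(tp,qt')$ a label consisting of $z$, the number $\ell(P)-\ell(p)$, the path of the split, and the sets of letters of all $P_k,Q_k$. There are finitely many labels.

Suppose that $(\tilde t\tilde p,\tilde q\tilde t')$, with split $\tilde P\tilde Q$, has the same label. Then $P\tilde Q$ is turned by commutations into a right chain from $t$ to $\tilde t'$. It has the same length and the same value in $W$ as $p\tilde q$. So $tp\tilde q\tilde t'$ is not right reduced. Therefore the right cone of a right reduced word is determined by the set of labels of pairs whose first term is a final segment of this word.
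\end{proof}

\section{Arrow-free factors}

Let $I\subseteq S$ be arrow-free. For words $p,q$ and a word $e$ in $I$, define subwords $R_p(e)$ and $L_q(e)$ of $e$ by
$$R(pe)=R(p)R_p(e),\qquad L(eq)=L_q(e)L(q).$$
As elements of $W_I$, they depend only on the Demazure product of $e$ and on the right cone of $p$ or the left cone of $q$. Let $N_{p,q}(e)$ be the result of applying $R_p$ and $L_q$ alternately until nothing changes. By Lemma~\ref{mono}, in $\HK_\Theta$ we have
\begin{equation}\label{valid}
\tilde p\,e\,\tilde q=\tilde p\,N_{p,q}(e)\,\tilde q\qquad\text{whenever } p\preceq_R\tilde p \text{ and } q\preceq\tilde q.
\end{equation}
Part (c) of the next lemma is a version of the chain property of generalized quotients~\cite{bw}.

\begin{lemma}\label{cover}
Let $e\in W_I$.
\begin{itemize}
\item[(a)] $R_p(e)$ is the largest $f\le e$ with $R_p(f)=f$.
\item[(b)] If $N_{p,q}(e)\le e'\le e$, then $N_{p,q}(e')=N_{p,q}(e)$.
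\item[(c)] If $f<e$ and both are fixed by $L_q$, then some $e'$ with $f\le e'<e$ and $\ell(e')=\ell(e)-1$ is fixed by $L_q$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (c) we use induction on $\ell(e)$, and we write $e=se_1$ additively with $s\in S$.

(a) Let $f\le e$ be fixed by $R_p$. If $p$ absorbs $s$, then $s$ is not a left descent of $f$. So $f\le e_1$ and $f\le R_p(e_1)=R_p(e)$. Otherwise let $f_1\le e_1$ be the shorter of $f$ and $sf$. By Lemma~\ref{ins}, $R(p)sf_1$ is right reduced. So $f_1\le R_{ps}(e_1)$ and $f\le sf_1\le R_p(e)$.

(b) By (a) and its dual, $N_{p,q}(e)$ is the largest element below $e$ fixed by both $R_p$ and $L_q$.

(c) If $f\le e_1$, take $e'=e_1$. Otherwise $f=sf_1$ additively, with $f_1<e_1$. Choose $e_1'$ for this pair by induction. By the dual of (a), $f\le L_q(se_1')$. Since $f\not\le e_1'$, the letter $s$ is not omitted here, and $e'=se_1'$ works.
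\end{proof}

\noindent In particular, $N_{p,q}(e)$ is unchanged when a letter omitted by $R_p$ or by $L_q$ is erased from $e$. Next we show that, towards arrow-free words, every word behaves like an element of $W_0$.

\begin{lemma}\label{virt}
For every word $p$ there is a unique $u(p)\in W_0$ such that, for all arrow-free $e\in W$, the word $R(p)e$ is right reduced if and only if $u(p)e$ is additive. Moreover:
\begin{itemize}
\item[(a)] if $p\preceq_Rp'$, then $u(p)$ is a suffix of $u(p')$,
\item[(b)] for $a\in S$, $u(pa)$ is a suffix of $u(p)*a$, and these elements agree on the component of $a$,
\item[(c)] if $y\to t$ and $R(p)$ contains a letter $y$ with no $t$ after it, then $u(p)$ does not involve $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a component, $w_C$ the longest element of $W_C$, and $g=R_p(w_C)$. Every $e\in W_C$ is a prefix of $w_C$, so $R(p)e$ is right reduced if and only if $e\pre g$. We take $w_Cg^{-1}$ as the $C$-component of $u(p)$. An arrow-free $e$ is a product of elements of different groups $W_C$ that commute letter by letter. By repeated use of Lemma~\ref{ins}, these can be tested separately. This proves the first claim and (a). Part (b) is clear on the component of $a$, and follows from Lemma~\ref{ins} on the others.

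For (c), let $t\in C$, and let $e\in W_C$ be the element whose inversions are all positive roots of $W_C$ that involve $\alpha_t$. Suppose that $R(p)e$ is not right reduced, and take a minimal such factor. At the beginning of $e$, its running root is an inversion of $e$, so it involves $\alpha_t$. Then the factor starts before the given letter $y$, and the running root at $y$ involves $\alpha_t$. This contradicts Observation~\ref{basic}(c). So $u(p)e$ is additive, which gives (c).
\end{proof}

\noindent Thus $R_p(e)$ consists of the letters kept in $u(p)*e$. The dual element is denoted by $v(q)$. For $J\subseteq S$, let $u_J(p)$ be the longest suffix of $u(p)$ with all letters in $J$. For $y\in S$, let $w_y$ be the longest element of $W_0$ that does not involve $y$.

\begin{lemma}\label{trunc}
Let $e\in W_I$, let $pe$ be right reduced and $q$ left reduced, and put $e^*=N_{p,q}(e)$. Let $z\in W_0$ satisfy $v(q)\pre z$, or let $z=w_y$ with $y\notin I$. Then for every $J\subseteq S$
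$$u_J(pe)*z\le u_J(pe^*)*z.$$
\end{lemma}

\begin{proof}
We may treat each component separately, so let $J$ lie in one component. We use induction on $\ell(e)$. Assume that $e\ne e^*$, so $eq$ is not left reduced. Write $e=fg$, where $g$ is the longest suffix with letters in $J$. Then $u_J(pe)=u_J(pf)*g$.

If $gq$ is not left reduced, put $e'=R_p(fL_q(g))$. Either assumption on $z$ gives $g*z=L_q(g)*z$. Hence $u_J(pe)*z=u_J(pe')*z$.

If $gq$ is left reduced, then $N_{p,gq}(f)<f$. By the dual of Lemma~\ref{cover}(c), we can write $f=f_1df_2$ with $d\in S$, so that $pf_1f_2$ is right reduced and $N_{p,gq}(f)\le f_1f_2$. For $b\in W_J$ the product $fb$ is additive in $W_0$, so $df_2b$ is reduced. By Lemma~\ref{ins}, $u_J(pf)$ is therefore a suffix of $u_J(pf_1f_2)$. Put $e'=R_p(f_1f_2g)$. Then $u_J(pe)\le u_J(pe')$.

In both cases $e'$ is shorter than $e$, and $N_{p,q}(e')=e^*$ by Lemma~\ref{cover}(b) and the remark after that lemma. So induction applies.
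\end{proof}

\noindent Under a condition on the order of letters, $W_0$ also detects deletions in words that are not arrow-free.

\begin{lemma}\label{absorb}
Let $p,X$ be words, $T\subseteq S$ and $u=u_{S\sm T}(p)$. Let $\sigma$ be the subword of letters kept in $u*X$. Assume that whenever a letter $y$ is kept, $y\to t$ and $t$ occurs in $X$, we have $t\in T$ and no $t$ precedes this $y$ in $X$. Then $pX\equiv_Rp\sigma$.
\end{lemma}

\begin{proof}
For an initial segment $\tau$ of $\sigma$, let $J_\tau$ be the set of letters of $X$ that have no out-neighbour in $\tau$. We prove by induction on $\tau$ the following statement, for every component $C$: if $f\in W_{J_\tau\cap C}$, and $c\in C$ is a letter of $X$ and a right descent of $u*\tau*f$, then $p\tau f$ absorbs $c$. The lemma follows from the case $f=1$.

For $\tau=1$ the statement holds by Lemma~\ref{virt}. Let $y$ be the letter of $\sigma$ after $\tau$. By assumption $y\in J_\tau$, so if $y\in C$ we apply the induction hypothesis to $y*f$. Let $y\notin C$ and $f\in W_{J_{\tau y}\cap C}$. Let $O$ be the set of out-neighbours of $y$ that occur in $X$. By assumption $u*\tau$ involves no letter of $O$. Write $f=f_1f_2$, where $f_1$ is the longest prefix without letters of $O$. We may assume that $c$ is not a right descent of $f_2$. Then $f_2c=c'f_2$, where $c'\notin O$ is a letter of $X$ and a right descent of $u*\tau*f_1$. So $p\tau f_1$ absorbs $c'$. Now $y$ commutes with all letters of $f_1$, and $y\in N(c')$. Hence $p\tau yf_1$ absorbs $c'$, and $p\tau yf$ absorbs $c$.
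\end{proof}

\noindent We will need auxiliary vertices. A \emph{sink at $t$} is a vertex $t^+$ whose only connection is an arrow $t\to t^+$. Adding sinks preserves the Dynkin type, and does not affect which of the old words are left or right reduced. Erasing the added letters from words preserves $\equiv_L$, $\equiv_R$ and equality in the monoid.

\begin{lemma}\label{deep}
\begin{itemize}
\item[(a)] Let $w$ be a left reduced word that has an out-neighbour $x$ of $t$ with no $t$ before it. If $t^+$ is a sink at $t$ not occurring in $w$, then $w\preceq t^+w$.
\item[(b)] Let $feq$ be left reduced, with $e$ arrow-free. Assume that for every left descent $t$ of $e$, the word $f$ contains an out-neighbour of $t$ and does not contain $t$. If $e'$ is obtained by erasing one letter of $e$ and $e'q$ is left reduced, then $feq\preceq fe'q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The word $t^+w$ is left reduced. Suppose that $gt^+w$ is left reduced and $gw$ is not. Take a minimal factor $sus'$ of $gw$ that is not left reduced, with $u\sim h$ for a left chain $h$. Its part in $w$ contains $t$, since otherwise $t^+$ could be moved past it. So $u$ has an $x$-edge in the coset $\lambda$ of $W_{S\sm\{t\}}$ that contains the end of $g$. As noted in the proof of Lemma~\ref{near}, $h$ has an $x$-edge in $\lambda$ too. The running root there does not involve $\alpha_t$. So we obtain a left chain by inserting $t^+$ in $h$ before this letter, or before the pair containing it. As $t^+$ centralizes $W_{S\sm\{t\}}$, this chain is related by braid moves to $u$ with $t^+$ inserted at the end of $g$. This is a contradiction.

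(b) Add a new sink at each left descent of $e$, and let $Z$ be the product of these sinks. By (a), $feq\preceq Zfeq\sim fZeq$. We claim that $Zeq\preceq Ze'q$. Let $e=e_1de_2$ and $e'=e_1e_2$, and let $gZe'q$ be left reduced. By Lemma~\ref{ins}, it is enough to show that $gZe_1d$ is left reduced. Otherwise a minimal factor that is not left reduced starts in $g$ and ends with $d$. Along $Z$, its running root is an inversion of $e$, so it involves a left descent of $e$. This contradicts the dual of Observation~\ref{basic}(c).

Thus $feq\preceq fZe'q$. So if $s,g$ do not involve the new sinks and $sgfeq\equiv_Lgfeq$, then $sgfZe'q\equiv_LgfZe'q$. Erasing $Z$ gives the assertion.
\end{proof}

\section{Reduction of a product}

Fix a new sink $t^+$ at every $t\in S$. Cones are now taken in this enlarged graph, and in equalities in $\HK_\Theta$ the added letters are erased. For an arrow-free word $h$ in $S$, let $Z(h)$ be the product of all $t^+$ such that $t$ has an out-neighbour in $h$. It commutes with the letters of $h$.

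For an arrow $y\to t$, braid moves do not change which of $y,t$ occurs first in a word. So the join of two arrow-free prefixes of $q\in W$ is arrow-free, and $q$ has a largest arrow-free prefix $h$, called its \emph{head}. Dually, the \emph{tail} is the largest arrow-free suffix. If $q=hr$ is left reduced, we put $r^+=Z(h)r$. By Lemma~\ref{deep}(a),
\begin{equation}\label{pad}
q\preceq hr^+ .
\end{equation}

\begin{lemma}\label{move}
Let $p$ be a right reduced and $q=hr$ a left reduced word in $S$, where $h$ is the head of $q$. Assume that $pq$ is not right reduced. Then there is a left reduced word $r'$, depending only on $q$ and the right cone of $p$, such that for $h'=N_{p,r'}(h)$:
\begin{itemize}
\item[(a)] the left reduced word $h'r'$ is shorter than $q$,
\item[(b)] $hr\preceq hr'$ and $Z(h)r\preceq Z(h)r'$,
\item[(c)] $\tilde pq=\tilde ph'r'$ in $\HK_\Theta$ whenever $p\preceq_R\tilde p$.
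\end{itemize}
\end{lemma}

\begin{proof}
Write $q=g_1g_2\cdots$, where each $g_j$ is the head of $g_jg_{j+1}\cdots$. Take the least $j$ for which $pg_1\cdots g_j$ is not right reduced. If $j=1$, put $r'=r$.

Let $j>1$ and $g=g_1\cdots g_{j-1}$. Let $Y$ be the set of out-neighbours of the letters of $g_{j-1}$, and let $e$ be the longest prefix of $g_j$ without letters of $Y$. Write $q=geq_1$. By Lemma~\ref{virt}(c), $u(pg)$ involves no letter of $Y$. Since $u(pg)g_j$ is not additive, neither is $u(pg)e$. Hence $N_{pg,q_1}(e)<e$. By Lemma~\ref{cover}, we can erase one letter of $e$ to get $e'$ such that $e'q_1$ is left reduced and $N_{pg,q_1}(e')=N_{pg,q_1}(e)$. Put $r'=L(g_2\cdots g_{j-1}e'q_1)$. Then (a) holds, and (c) follows from~\eqref{valid}.

Let $t$ be a left descent of $e$. By the maximality of $g_{j-1}$, an arrow joins $t$ to a letter of $g_{j-1}$. So $t$ does not occur in $g_{j-1}$, and since $t\notin Y$ this arrow starts at $t$. Now (b) follows from Lemmas~\ref{deep}(b) and~\ref{mono}. We take $f=g_{j-1}$, and also $f=Z(h)$ if $j=2$.
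\end{proof}

\noindent We now describe a procedure on pairs $(p,q)$ of words in $S$, with $p$ right reduced and $q=hr$ left reduced. The \emph{type} of $p$ is its right cone. The type of $q$ is the triple $(\Lambda(q),h,\Lambda(r^+))$. By Proposition~\ref{cones} there are finitely many types. We allow three kinds of moves.
\begin{itemize}
\item A \emph{$q$-move} replaces $q$ by the word $h'r'$ of Lemma~\ref{move}. It applies if $pq$ is not right reduced.
\item A \emph{$p$-move} is the dual operation on $p$. It applies if $pq$ is not left reduced.
\item An \emph{exchange} replaces $p$ by a shorter right reduced word $p'$ of the same type such that $ph\tilde r=p'h\tilde r$ in $\HK_\Theta$ for all words $\tilde r$ with $r^+\preceq\tilde r$.
\end{itemize}
Each move shortens one of the words and preserves the product in $\HK_\Theta$. A \emph{round} consists of $q$-moves as long as they apply, followed by $p$-moves and exchanges as long as they apply. We stop when the second half of a round is empty. The word $pq$ is then reduced. We fix all choices so that a move depends only on the word being changed and on the type of the other word.

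\begin{prop}\label{rounds}
The number of rounds is bounded by a constant depending only on $\Theta$.
\end{prop}

\noindent The idea is that a long run would contain a stretch whose effect on $p$ is an exchange. We need some notation. Let $(p_l,q_l)$, with $q_l=h_lr_l$, be the pair before move number $l$. If this is a $q$-move, then $h_{l+1}=h'f_l$ and $r'=f_lr_{l+1}$ for some $f_l$. For other moves put $f_l=1$. For $i\le j$ let
$$X_{ij}=h_if_if_{i+1}\cdots f_{j-1}.$$
This word lists all letters that pass through the head, including those later deleted. Define $T_l\subseteq S$ as follows. Start with the empty set. At a $q$-move remove the letters of $h_l$. At a $p$-move add the out-neighbours of the letters of the tail of $p_l$. At an exchange do nothing. Finally, define elements of $W_0$ by
$$u_l=u_{S\sm T_l}(p_l),\qquad v_l=v(r_l^+),\qquad G_l=u_l*h_l*v_l ,$$
where the components formed by the added sinks are ignored.

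\begin{lemma}\label{hist}
Let $i\le j$.
\begin{itemize}
\item[(a)] If $r_j^+\preceq\tilde r$, then $p_iX_{ij}\tilde r=p_jh_j\tilde r$ in $\HK_\Theta$.
\item[(b)] $G_i\le u_i*X_{ij}*v_j\le G_j$.
\item[(c)] Let $y\in S$. If the tail of $p_l$ does not contain $y$ for any $p$-move with $i\le l<j$, then $u_i*w_y\le u_j*w_y$.
\end{itemize}
\end{lemma}

\begin{proof}
For a $q$-move, Lemmas~\ref{move}(b), \ref{deep}(a) and~\ref{mono} give
\begin{equation}\label{step}
r_l^+\preceq Z(h_l)r'\preceq Z(h_l)f_l\,r_{l+1}^+ .
\end{equation}
Here we use that $Z(h')$ is a factor of $Z(h_l)$ and that $Z(h')$ and $Z(f_l)$ commute with $f_l$.

(a) Put $\tilde r_j=\tilde r$. Going backwards, let $\tilde r_l=Z(h_l)f_l\tilde r_{l+1}$ for a $q$-move, and $\tilde r_l=\tilde r_{l+1}$ otherwise. By~\eqref{step}, $r_l^+\preceq\tilde r_l$ for all $l$. It is enough to show that $p_lh_l\tilde r_l=p_{l+1}h_{l+1}\tilde r_{l+1}$. For an exchange this is the definition. For a $p$-move it follows from~\eqref{pad} and the dual of Lemma~\ref{move}(c). Consider a $q$-move. The letters omitted by $L_{r'}$ in passing from $h_l$ to $h'$ are still absorbed when $r'$ is replaced by $Z(h_l)r'$, and hence when it is replaced by $\tilde r_l$. So $p_lh_l\tilde r_l=p_lh'\tilde r_l=p_lh_{l+1}\tilde r_{l+1}$.

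(b) Put $z_j=v_j$ and $z_l=f_l*z_{l+1}$. By~\eqref{step} and the dual of Lemma~\ref{virt}(a),(b), we have $v_l\pre z_l$ for all $l$, and also $v(Z(h_l)r')\pre z_l$ for a $q$-move. This gives the first inequality. For the second, we show that $u_l*h_l*z_l$ does not decrease with $l$. An exchange does not change it.

For a $q$-move we have $u_l\le u_{l+1}$. The letters of $h_l$ lie outside $T_{l+1}$, so on words in these letters $R_{p_l}$ can be computed from $u_{l+1}$. Together with $v(Z(h_l)r')\pre z_l$, this yields
$$u_{l+1}*h_l*z_l=u_{l+1}*h'*z_l=u_{l+1}*h_{l+1}*z_{l+1}.$$

For a $p$-move put $J=S\sm T_{l+1}$. By Lemma~\ref{virt}(c), $u_l=u_J(p_l)$. The move first changes the part of $p_l$ before the tail. By the dual of Lemma~\ref{move}(b), this does not decrease $u_J$. It then reduces the tail. So Lemma~\ref{trunc} gives $u_l*z\le u_{l+1}*z$ whenever $v(q_l)\pre z$. By~\eqref{pad}, we may take $z=h_l*z_l$.

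(c) The same argument applies with $z=w_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rounds}]
Suppose that the number of rounds is very large. We pass several times to a shorter interval of consecutive rounds, each time dividing its length by at most a constant. The sequence $G_l$ is nondecreasing in the finite poset $W_0$, so we may assume that it is constant, equal to $G$. Let $H_l$ be the set of letters of all $h_k$ such that $k<l$ is a $q$-move in this interval. These sets increase with $l$. Every head that appears before the last round is the head at the next $q$-move. So there are $i<j$, many rounds apart, such that all letters of $X=X_{ij}$ lie in $H_i$.

We check the assumption of Lemma~\ref{absorb} for $p_i$, $X$ and $T_i$. By Lemma~\ref{hist}(b), $u_i*X\le G$. Let $y\to t$, where $t$ occurs in $X$. A kept letter $y$ strictly increases the product modulo the subgroup generated by $S\sm\{y\}$. Hence, for an initial segment $X'$ of $X$:
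\begin{equation}\label{dead}
\text{if $G\le u_i*X'*w_y$, then no letter $y$ after $X'$ is kept in $u_i*X$.}
\end{equation}
Whenever $h_l$ contains $t$, neither $h_l$ nor $v_l$ involves $y$; for $v_l$ this is the dual of Lemma~\ref{virt}(c). Take the first $l\ge i$ for which $h_l$ contains $t$. Then $G\le u_i*X_{il}*v_l$, and $X_{il}$ has no $y$ after the first $t$. By~\eqref{dead}, no $y$ after the first $t$ in $X$ is kept.

Now suppose that $t\notin T_i$. Since $t\in H_i$, there is a last $q$-move $k<i$ in our interval for which $h_k$ contains $t$. Then $G=G_k\le u_k*w_y$. No $p$-move between $k$ and $i$ has $y$ in the tail, since otherwise $t\in T_i$. By Lemma~\ref{hist}(c), $G\le u_i*w_y$. So by~\eqref{dead} no letter $y$ is kept at all.

Thus Lemma~\ref{absorb} applies to $X$ and to its initial segments. The number of kept letters is at most the maximal length in $W_0$. So we can find two moments $l<l'$ between $i$ and $j$, both at ends of rounds, with the following properties. The words $X_{il}$ and $X_{il'}$ have the same kept letters, $p_l$ and $p_{l'}$ have the same type, and so do $q_l$ and $q_{l'}$. Then $p_iX_{il}=p_iX_{il'}$ in $\HK_\Theta$. By Lemma~\ref{hist}(a), for every $\tilde r$ with $r_l^+\preceq\tilde r$ we have
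$$p_lh_l\tilde r=p_iX_{il}\tilde r=p_iX_{il'}\tilde r=p_{l'}h_l\tilde r .$$
The word $p_{l'}$ is shorter than $p_l$, because every round except the last one changes $p$. So an exchange was available at the moment $l$, which was the end of a round. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prod}]
Choose a reduced word for every element of $\HK_\Theta$, and run the procedure on the words $p,q$ chosen for $x,y$. The evolution of $p$ is determined by $x$ and by the sequence of types that $q$ has after the first halves of the rounds. By Proposition~\ref{rounds}, there are finitely many such sequences. To $x$ assign the function that sends each sequence to the resulting sequence of types of $p$, including the initial type. Let the sets $P_i$ be the fibres of this assignment, and define the sets $Q_j$ in the same way. For $x\in P_i$ and $y\in Q_j$, both sequences of types are determined by $i$ and $j$, by induction on the rounds. So the final $p$ depends only on $x$ and $j$, and the final $q$ only on $y$ and $i$. Their product is a reduced word for $xy$.
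\end{proof}

\noindent If $\Theta$ is any graph without arrows, then the reduced words are the geodesics, and $\ov{xy}=pR_p(q)$. There are finitely many right cones by~\cite{bri}. So the conclusions of Proposition~\ref{cones} and Theorem~\ref{prod} hold in this case as well. The next section uses the assumption on $\Theta$ only through these two results.

\section{Matrix representations and identities}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho$ be the faithful integral representation of $W$ from Section~2. Let $V$ be the additive group of functions $\HK_\Theta\to\mathbb Z$ generated by the matrix entries of $x\mapsto\rho(\ov{xy})$, for all $y\in\HK_\Theta$. By Theorem~\ref{prod}, $V$ lies in the group generated by the finitely many entries of $x\mapsto\chi_i(x)\rho(\varphi_j(x))$, where $\chi_i$ is the characteristic function of $P_i$. So $V$ is free abelian of finite rank. The monoid acts on $V$ by $(zf)(x)=f(xz)$. If $z,z'$ act in the same way, then taking $x=y=1$ gives $\rho(\ov z)=\rho(\ov{z'})$. Hence $z=z'$ by Proposition~\ref{nf}.
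\end{proof}

\noindent To pass to the algebra, we use the construction by which Reutenauer and Sch\"utzenberger~\cite{rs} obtain a bimachine from a rational function.

\begin{lemma}\label{auto}
There is a finite directed graph with the following properties. Each edge has a label in $S$ and a weight in $W$. Some vertices are initial and carry a weight in $W$, and some are final. Every word $w$ labels exactly one path from an initial to a final vertex, and the product of the weights along this path is $\ov w$.
\end{lemma}

\begin{proof}
Put $d(x;y,y')=\ov{xy}^{\,-1}\,\ov{xy'}$. Write $y\approx y'$ if this function of $x$ takes finitely many values. This is a left congruence on $\HK_\Theta$. For $x\in P_i$ and $y,y'\in Q_j$ we have $d(x;y,y')=\psi_i(y)^{-1}\psi_i(y')$, so it has finite index. Let $y_1=1,y_2,\dots,y_m$ represent its classes.

Identify $x$ and $x'$ if $d(x;y,y')=d(x';y,y')$ whenever $y\approx y'$. This is a right congruence. The class $[x]$ is determined by the set $P_i$ containing $x$ and by the values $d(x;y,y')$, where $y\approx y'$ range over fixed representatives of the sets $Q_j$. So this congruence also has finite index.

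The vertices of the graph are the pairs $([x],j)$. Whenever $a\in S$ and $ay_k\approx y_j$, draw an edge from $([x],j)$ to $([xa],k)$ with label $a$ and weight $d(x;y_j,ay_k)$. The vertices $([1],j)$ are initial, with weight $\ov{y_j}$, and the vertices $([x],1)$ are final. A word determines the first coordinates along its path from the left, and the second coordinates from the right. The product of the weights telescopes to $\ov w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
Each of (1) and (4) clearly implies (2). By a theorem of Okni\'nski and Salwa~\cite{os}, a finitely generated semigroup of matrices over a field that has no noncommutative free subsemigroup satisfies a nontrivial identity. So (2) implies (4) by Theorem~\ref{main}.

Assume (2). The lexicographically least geodesics of $W$ form a regular language~\cite{bri}. By Propositions~\ref{nf} and~\ref{cones}, the reduced ones form a regular language that is closed under factors and contains exactly one word for each element of $\HK_\Theta$. A regular language either has polynomial growth, or contains a set $aMb$, where $M$ is a noncommutative free monoid of words; see~\cite{ufnar}. In the second case $M$ embeds in $\HK_\Theta$. So (3) holds.

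Assume (3). In the graph of Lemma~\ref{auto}, keep only the vertices that lie on paths from initial to final vertices. For $a\in S$, let $\theta(a)$ be the matrix over $k[W]$ formed by the weights of the edges labelled $a$. Extend $\theta$ to the free algebra on $S$. There are a row $\lambda$ and a column $\mu$ with $\lambda\theta(w)\mu=\ov w$ for all words $w$. Since $x\mapsto\ov x$ is injective, every element of $\ker\theta$ vanishes in $k[\HK_\Theta]$. So it is enough to show that the image of $\theta$ satisfies a polynomial identity. This image is block triangular, with diagonal blocks given by the strongly connected components of the graph. Hence it is enough to consider one such block.

Fix a vertex of this component. For each vertex $v$ of the component, choose a path from the fixed vertex to $v$ and a path back, with weights $d_v$ and $e_v$. Let $H\subseteq W$ be the monoid generated by all $d_ve_v$ and all $d_vce_{v'}$, where $c$ is the weight of an edge from $v$ to $v'$. Let $G$ be the group generated by $H$. Conjugation by the diagonal matrix $(d_v)$ turns the block into an algebra of matrices over $k[G]$. There are $a,b\in W$ such that every product $g$ of $n$ generators of $H$ satisfies $agb=\ov w$ for a word $w$ of length $O(n)$. By (3), $H$ has polynomial growth. By Grigorchuk's theorem~\cite{gri}, a finitely generated cancellative monoid of polynomial growth has a virtually nilpotent group of fractions. So $G$ is virtually nilpotent. Virtually solvable subgroups of finitely generated Coxeter groups are virtually abelian, see~\cite{davis}, Chapter~12. Therefore $k[G]$ embeds in a matrix algebra over a commutative algebra, and (1) follows.
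\end{proof}

\noindent Kiselman's monoid originated as a monoid of closure operators, and $0$-Hecke monoids act in this way on the Bruhat order. Our last example shows that Theorem~\ref{main} cannot be obtained from actions of this kind.

\begin{example}
Let $\Theta$ have vertices $1,2,3,a,b,c,x,y$, edges $\{1,2\}$, $\{2,3\}$, $\{a,b\}$, $\{b,c\}$, and arrows $2\to x$, $2\to a$, $3\to b$, $y\to b$. Then $\HK_\Theta$ is linear, but it has no faithful action on a partially ordered set in which the generators act as closure operators.
\end{example}

\begin{proof}
The graph is of Dynkin type. Each of the following words is a subword of the next:
\begin{align*}
w_1&=1\,2\,3\,x\,2\,1\,2\,b\,c\,y\,b\,a\,b\,c,\\
w_2&=1\,2\,3\,x\,2\,a\,1\,2\,b\,c\,y\,b\,3\,a\,b\,c,\\
w_3&=1\,2\,3\,x\,2\,a\,1\,2\,3\,b\,c\,y\,b\,3\,a\,b\,c.
\end{align*}
In $w_3$ we can delete the last $3$, since $bcyb$ is a word in $N(3)$. We can then delete the first $a$, since $123bcybab\sim123(ba)y(cb)a$ is a left chain from $a$ to $c$. Finally we can delete the second $3$, since $23x212\sim(21)x(32)1$ is a right chain from $1$ to $3$. So $w_3=w_1$ in $\HK_\Theta$. If the generators act as closure operators, then $w_2$ lies between $w_1$ and $w_3$, so it acts as $w_1$ does.

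However, $w_2$ is reduced. Its only pairs of letters with opposite $W_0$-roots are the first $1$ with the last $3$, and the first $a$ with the last $c$. The factors between them are $23x2a12bcyb$ and $12bcyb3ab$, and they admit no braid moves other than commutations. A chain from $1$ cannot start with $2$ unless it starts with $21$. But every rearrangement of the first factor starts with $23$ or $2x$. Similarly, a chain to $c$ cannot end with $b$ unless it ends with $cb$, while every rearrangement of the second factor ends with $3b$ or $ab$. By Lemma~\ref{minimal}, $w_2$ is reduced. Since $w_1$ is shorter, $w_2\ne w_1$ in $\HK_\Theta$ by Proposition~\ref{nf}.
\end{proof}

\end{document}
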